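\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{ptheorem}{Th\'eor\`eme Principal}
\newtheorem*{mcoro}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\Gamma}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Discretization of harmonic measures by a resolvent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
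\textbf{Discr\'etisation des mesures harmoniques par une s\'erie de
r\'esolvantes.}
Nous donnons une preuve courte du th\'eor\`eme d'Alvarez qui identifie les
mesures harmoniques d'un fibr\'e feuillet\'e aux mesures stationnaires sur sa
fibre. La marche al\'eatoire est d\'efinie par une s\'erie explicite.

\medskip
We give a short proof of Alvarez's theorem identifying the harmonic measures
of a foliated bundle with the stationary measures on its fiber. The random
walk is defined by an explicit series, and the Furstenberg--Lyons--Sullivan
theorem is not assumed. The construction uses no stopping time, no balayage
and no Harnack inequality.
\end{abstract}

\maketitle

\section{Version fran\c{c}aise abr\'eg\'ee}

Alvarez \cite{Al} a ramen\'e l'\'etude des mesures harmoniques d'un fibr\'e
feuillet\'e \`a celle des mesures stationnaires sur la fibre. Sa preuve
s'appuie sur la discr\'etisation du mouvement brownien de Furstenberg, Lyons
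et Sullivan. Nous red\'emontrons son th\'eor\`eme sans faire appel \`a ce
r\'esultat. Soit $S$ une vari\'et\'e riemannienne compl\`ete de volume fini,
dont le rev\^etement universel $M$ est \`a g\'eom\'etrie born\'ee.

\begin{ptheorem}
Le groupe $\GG=\pi_1(S)$ porte une probabilit\'e sym\'etrique $\mu$, de
support plein, ayant la propri\'et\'e suivante. Quel que soit le fibr\'e
feuillet\'e de base $S$ et de fibre compacte $V$, le passage \`a la mesure
conditionnelle au-dessus du point base envoie bijectivement les mesures
harmoniques sur les probabilit\'es $\mu$-stationnaires de $V$.
\end{ptheorem}

Choisissons une densit\'e de probabilit\'e $\theta$ \`a petit support dans
$M$, de translat\'ees $\theta_\gamma$, et posons
$$Q=(1-\Delta)^{-1}-c\sum_{\gamma\in\GG}\theta_\gamma\otimes\theta_\gamma,
\qquad \mu(\gamma)=c\sum_{n\geq0}\la\theta,Q^n\theta_\gamma\ra .$$
Pour $c>0$ assez petit, le noyau $Q$ est positif. La finitude du volume
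entra\^ine que $Q^n1$ tend vers $0$, et les deux sens de la correspondance
s'en d\'eduisent par un calcul direct.

\section{Introduction}

\subsection{Foliated bundles}

Let $M$ be a complete, connected and simply connected Riemannian manifold,
with a $C^3$ metric of bounded geometry. Let $\GG$ be a discrete group of
isometries acting freely, such that $S=M/\GG$ has finite volume. We fix a
point $p_0\in M$ and call $z_0$ its image in $S$.

An action $\rho$ of $\GG$ by diffeomorphisms of a compact manifold $V$ defines
a \textbf{foliated bundle} $N=(M\times V)/\GG\to S$. The leaves of its
foliation $\F$ are the images of the sets $M\times\{v\}$, and they inherit the
metric of $M$. (A compact metrizable space $V$ acted on by homeomorphisms would
do as well.) A \emph{test function} on $N$, or on $M\times V$, is a compactly
supported function which is continuous together with its leafwise derivatives
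of order at most two. We write $\Delta F$ for its leafwise Laplacian.

Following Garnett \cite{Gar}, we call a probability measure $m$ on $N$
\textbf{harmonic} if $m(\Delta F)=0$ for every test function $F$. Given a
probability measure $\mu$ on $\GG$, a probability measure $\nu$ on $V$ is
$\mu$-\textbf{stationary} if $\nu=\sum_\gamma\mu(\gamma)\,\gamma*\nu$, where
$\gamma*\nu$ is the image of $\nu$ by $\rho(\gamma)$. Our purpose is to give a
simpler proof of the following theorem of Alvarez \cite{Al}.

\begin{mtheorem}
The group $\GG$ carries a symmetric probability measure $\mu$ of full support
with the following property. For every foliated bundle over $S$ with compact
fiber $V$, taking the conditional measure above $z_0$ maps the harmonic
measures of $\F$ bijectively onto the $\mu$-stationary measures on $V$.
\end{mtheorem}

The conditional measures of a harmonic measure have a unique continuous
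version (Proposition \ref{stat}), and this is the version meant in the
statement. The application given in \cite{Al} concerns projective fibers.

\begin{defi}
A representation $\rho:\GG\to PSL_d(\C)$, $d\geq2$, is \textbf{contracting} if
the $\GG$-orbit of each probability measure on $\C\PP^{d-1}$ has a Dirac mass
in its closure. It is \textbf{strongly irreducible} if it preserves no nonempty
finite union of proper projective subspaces.
\end{defi}

\begin{theorem}[Guivarc'h--Raugi \cite{GR}]\label{gura}
Let $\rho$ be contracting and strongly irreducible. If $\mu$ has full support
and $\sum_\gamma\mu(\gamma)\log\|\rho(\gamma)\|<\infty$, then $\C\PP^{d-1}$
carries exactly one $\mu$-stationary measure.
\end{theorem}

In Section \ref{unique} we check that our measure $\mu$ has a finite first
moment. This recovers the corollary of \cite{Al}, without its assumption of
negative curvature.

\begin{mcoro}
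If $S$ is compact, the suspension of a contracting and strongly irreducible
representation $\pi_1(S)\to PSL_d(\C)$ has exactly one harmonic measure.
\end{mcoro}

\subsection{Discretization of the Brownian motion}

A bounded function $f$ on $\GG$ is $\mu$-\emph{harmonic} if
$f(\xi)=\sum_\gamma\mu(\xi^{-1}\gamma)f(\gamma)$ for all $\xi\in\GG$. The
difficulty of the Main Theorem lies in the next statement, which we prove in
full.

\begin{theorem}\label{discr}
There are a symmetric probability measure $\mu$ of full support on $\GG$ and
Borel functions $u_\gamma\geq0$ on $M$, with $\sum_\gamma u_\gamma=1$ and
$u_{\xi\gamma}(\xi p)=u_\gamma(p)$, such that:
\begin{enumerate}
\item if $h$ is a bounded harmonic function on $M$, then
$f(\gamma)=h(\gamma p_0)$ is $\mu$-harmonic and
$h=\sum_\gamma f(\gamma)u_\gamma$;
\item if $f$ is a bounded $\mu$-harmonic function, then
$h=\sum_\gamma f(\gamma)u_\gamma$ is harmonic and $h(\gamma p_0)=f(\gamma)$.
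\end{enumerate}
\end{theorem}

This statement is known. Item (1) goes back to Furstenberg \cite{Fu} and
Lyons--Sullivan \cite{LS}, item (2) to Kaimanovich \cite{Ka} and
Ballmann--Ledrappier \cite{BL}, and the symmetry to \cite{BL}. A recent account
is \cite{BP}. In these works one sweeps a measure onto a recurrent union of
small sets, lets it exit from larger ones, removes a part of it by Harnack's
inequality, and starts again. Item (2) then needs a separate analysis of this
procedure. Derimay \cite{De} has recently given a discrete-time version for
lattices in locally compact groups. It uses a Harnack hypothesis, Harris
recurrence and balayage, and checks item (2) case by case. In \cite{Al} the
discretization is quoted, and is applied to the leafwise densities given by
Garnett's local description of harmonic measures, after continuing them along
the leaves by means of a Radon--Nikodym cocycle.

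We keep from \cite{Fu,LS} the idea of removing mass repeatedly, but we remove
it from the resolvent $(1-\Delta)^{-1}$. The Harnack inequality is then
replaced by the positivity of a kernel, and recurrence by an integration over
$S$. Items (1) and (2) both follow from the single identity \eqref{split}.
The Main Theorem is deduced by testing measures against continuous functions on
$V$, so that no leafwise density is needed.

The tools are borrowed. Subtracting a rank one kernel from a Markov kernel and
summing the powers of the remainder is the splitting technique of Nummelin
\cite{Nu} and Athreya--Ney \cite{AN}. It is applied to Markov additive
processes in \cite{NN}, and passing to the resolvent is standard in that theory
\cite{MT}. Lemma \ref{mean} is a smoothed form of the classical mean value
formula on the level sets of a Green function, which also play a role in
\cite{BL}. The description of a harmonic measure by an equivariant family of
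measures on the fiber appears in \cite{Al,DD}. Our contribution is to combine
these tools into a direct proof.

\section{Proof of the theorem}

Rescaling the metric changes neither harmonic functions nor harmonic measures,
so we assume that $S$ has volume $1$. We write $dp$ for the volume of $M$, and
$\la f,g\ra=\int_Mfg\,dp$. Besides the Green function of a small ball, we use
three classical facts.

\begin{itemize}
\item[(A)] \emph{The heat kernel} \cite{Do,Gr}. The kernel $k_t(p,q)$ of the
heat semigroup $P_t$ of $M$ is continuous, strictly positive, symmetric and
invariant under isometries. For $h$ bounded and Borel, $P_th$ solves
$\partial_tP_th=\Delta P_th$ for $t>0$. Since the Ricci curvature is bounded
below, $P_th=h$ for every bounded harmonic $h$; in particular $P_t1=1$.
\item[(B)] \emph{Weyl's lemma} (see \cite{BKR} for coefficients of finite
smoothness). A signed Radon measure on $M$ which vanishes on $\Delta a$ for all
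$a\in C^2_c(M)$ has a harmonic density.
\item[(C)] On a complete connected manifold of finite volume, nonnegative
harmonic functions are constant \cite{CY}.
\end{itemize}

\subsection{Construction of the measure on the group}

Consider the resolvent $R=\int_0^\infty e^{-t}P_t\,dt$, whose kernel is
$R(p,q)=\int_0^\infty e^{-t}k_t(p,q)\,dt\in(0,\infty]$. By (A), this kernel is
symmetric, $\GG$-invariant and bounded away from $0$ on compact sets, and
$R1=1$. The induced kernel $\sum_\gamma R(p,\gamma q)$ on $S$ is again symmetric
with integral $1$ in each variable. Hence $\int_SRw=\int_Sw$ for every bounded
$\GG$-invariant Borel function $w$.

\begin{lemma}\label{res}
A bounded Borel function $h$ on $M$ is harmonic if and only if $Rh=h$.
\end{lemma}

\begin{proof}
If $h$ is harmonic, then $Rh=h$ by (A). If $Rh=h$, then
$e^{-s}P_sh=\int_s^\infty e^{-t}P_th\,dt$ for $s>0$, and differentiating gives
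$\partial_sP_sh=0$. So $P_sh$ is a harmonic function which does not depend on
$s$, and $h=Rh$ is equal to it.
\end{proof}

Fix a small coordinate ball $B$ around $p_0$, whose translates $\gamma B$ are
pairwise disjoint.

\begin{lemma}\label{mean}
There is a continuous function $\theta\geq0$, with compact support in $B$, such
that $\la\theta,h\ra=h(p_0)$ for every harmonic function $h$. In particular
$\la\theta,1\ra=1$.
\end{lemma}

\begin{proof}
Let $G>0$ be the Green function of $B$ with pole $p_0$. Thus
$\Delta G=-\delta_{p_0}$, and $G$ tends to $0$ at $\partial B$. Choose
$0<s_0<s_1<G(p_0)\leq\infty$ and a smooth convex function $\psi$ with $\psi=0$
on $(-\infty,s_0]$ and $\psi'=1$ on $[s_1,\infty)$. Then $\psi\circ G$ has
compact support in $B$ and differs from $G$ by a constant near $p_0$. Therefore
$\Delta(\psi\circ G)=\theta-\delta_{p_0}$, where
$\theta=\psi''(G)|\nabla G|^2\geq0$ vanishes near $p_0$ and near $\partial B$.
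Testing against $h$ gives
$\la\theta,h\ra-h(p_0)=\la\psi\circ G,\Delta h\ra=0$.
\end{proof}

Put $\theta_\gamma=\theta\circ\gamma^{-1}$, so that
$\la\theta_\gamma,h\ra=h(\gamma p_0)$ for harmonic $h$. Choose $c>0$ so small
that $c\,\theta(p)\theta(q)<R(p,q)$ on $B\times B$. As the $\theta_\gamma$ have
disjoint supports, the kernel
$$Q(p,q)=R(p,q)-c\sum_{\gamma\in\GG}\theta_\gamma(p)\theta_\gamma(q)$$
is strictly positive. It is also symmetric and $\GG$-invariant, and $Q1\leq1$.
For every bounded Borel function $h$ we have
\begin{equation}\label{split}
Rh=Qh+c\sum_{\gamma\in\GG}\la\theta_\gamma,h\ra\,\theta_\gamma .
\end{equation}
When $h=w$ is $\GG$-invariant, integrating this identity over $S$ gives
\begin{equation}\label{mass}
\int_S(w-Qw)=c\,\la\theta,w\ra .
\end{equation}

\begin{lemma}\label{decay}
The sequence $Q^n1$ decreases to $0$ at every point.
\end{lemma}

\begin{proof}
Since $Q1\leq1$, it decreases to a $\GG$-invariant function $w\geq0$, and
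$Qw=w$ by dominated convergence. By \eqref{mass}, $\la\theta,w\ra=0$, so
$Qw=w$ vanishes at some point. The kernel of $Q$ being strictly positive, $w=0$
almost everywhere. Hence $w=Qw=0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discr}]
Define
\begin{equation}\label{defmu}
u_\gamma=c\sum_{n\geq0}Q^n\theta_\gamma,\qquad
\mu(\gamma)=\la\theta,u_\gamma\ra .
\end{equation}
The invariance of $Q$ gives $u_{\xi\gamma}(\xi p)=u_\gamma(p)$, and so
$\la\theta_\xi,u_\gamma\ra=\mu(\xi^{-1}\gamma)$. Its symmetry gives
$\mu(\gamma)=\la\theta_\gamma,u_e\ra=\mu(\gamma^{-1})$. Its positivity gives
$\mu(\gamma)\geq c\la\theta,Q\theta_\gamma\ra>0$.

(1) Let $h$ be bounded and harmonic, and $f(\gamma)=h(\gamma p_0)$. By Lemmas
\ref{res} and \ref{mean}, identity \eqref{split} reads
$h-Qh=c\sum_\gamma f(\gamma)\theta_\gamma$. Therefore
$$h-Q^nh=\sum_{\gamma\in\GG}f(\gamma)\;c\sum_{k<n}Q^k\theta_\gamma ,$$
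and $|Q^nh|\leq\|h\|_\infty Q^n1\to0$ by Lemma \ref{decay}. For $h=1$, monotone
convergence gives $\sum_\gamma u_\gamma=1$, so $\mu$ is a probability measure.
For general $h$, dominated convergence then gives
$h=\sum_\gamma f(\gamma)u_\gamma$. Pairing with $\theta_\xi$, we find
$f(\xi)=\sum_\gamma\mu(\xi^{-1}\gamma)f(\gamma)$.

(2) Let $f$ be bounded and $\mu$-harmonic. The function
$h=\sum_\gamma f(\gamma)u_\gamma$ is bounded, and
$\la\theta_\xi,h\ra=\sum_\gamma\mu(\xi^{-1}\gamma)f(\gamma)=f(\xi)$. Since
$u_\gamma=Qu_\gamma+c\,\theta_\gamma$, we get from \eqref{split}
$$h=Qh+c\sum_{\gamma\in\GG}f(\gamma)\theta_\gamma=Rh .$$
So $h$ is harmonic by Lemma \ref{res}, and
$h(\xi p_0)=\la\theta_\xi,h\ra=f(\xi)$.
\end{proof}

\subsection{From harmonic measures to stationary measures}

The covering $M\times V\to N$ identifies Radon measures $m$ on $N$ with
$\GG$-invariant Radon measures $\tilde m$ on $M\times V$. Summation over $\GG$
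commutes with $\Delta$, and it maps the test functions of $M\times V$ onto
those of $N$, as a partition of unity on $S$ shows. Thus a probability measure
$m$ is harmonic if and only if $\tilde m(\Delta F)=0$ for every test function
$F$ on $M\times V$. We write $a\otimes g$ for the function $a(p)g(v)$.

\begin{proposition}\label{stat}
Let $m$ be a harmonic measure. There is a unique weak-$*$ continuous family
$(m_p)_{p\in M}$ of probability measures on $V$ such that
\begin{equation}\label{disint}
\tilde m=\int_M\delta_p\otimes m_p\;dp .
\end{equation}
The measure $\nu=m_{p_0}$ is $\mu$-stationary, and it determines $m$ through
\begin{equation}\label{star}\tag{$\star$}
m_p=\sum_{\gamma\in\GG}u_\gamma(p)\,\gamma*\nu .
\end{equation}
\end{proposition}

\begin{proof}
For $g\in C(V)$, the measure $a\mapsto\tilde m(a\otimes g)$ on $M$ vanishes on
Laplacians. By (B) it has a harmonic density $h_g$. The map $g\mapsto h_g$ is
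linear and positive, and $h_g(\gamma p)=h_{g\circ\rho(\gamma)}(p)$ because
$\tilde m$ is invariant. In particular $h_1$ descends to a nonnegative harmonic
function on $S$ of integral $1$, so $h_1=1$ by (C). Hence $m_p(g)=h_g(p)$
defines probability measures on $V$, with $m_{\gamma p}=\gamma*m_p$. The two
sides of \eqref{disint} agree on products $a\otimes g$, so they are equal.
Uniqueness holds because a continuous density is unique.

The harmonic function $h_g$ is bounded by $\|g\|_\infty$, and
$h_g(\gamma p_0)=(\gamma*\nu)(g)$. Item (1) of Theorem \ref{discr} gives
$$\nu(g)=\sum_{\gamma\in\GG}\mu(\gamma)\,(\gamma*\nu)(g),\qquad
m_p(g)=\sum_{\gamma\in\GG}u_\gamma(p)\,(\gamma*\nu)(g).$$
Since $g$ is arbitrary, $\nu$ is stationary and \eqref{star} holds.
\end{proof}

The measure $m_{p_0}$ is the conditional measure of $m$ above $z_0$, and we have
shown that $m\mapsto m_{p_0}$ is injective.

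\subsection{From stationary measures to harmonic measures}

\begin{proposition}\label{surj}
Let $\nu$ be $\mu$-stationary. Then \eqref{star} and \eqref{disint} define a
harmonic measure $m$, whose conditional measure above $z_0$ is $\nu$.
\end{proposition}

\begin{proof}
For $g\in C(V)$, the bounded function $f(\gamma)=(\gamma*\nu)(g)$ is
$\mu$-harmonic, since $\xi*\nu=\sum_\gamma\mu(\gamma)\,(\xi\gamma)*\nu$. By
item (2) of Theorem \ref{discr}, the function $p\mapsto m_p(g)$ is harmonic
and takes the value $\nu(g)$ at $p_0$. So the family $(m_p)$ is continuous, and
$m_{p_0}=\nu$. The relation $u_{\xi\gamma}(\xi p)=u_\gamma(p)$ gives
$m_{\xi p}=\xi*m_p$. Hence $\tilde m$ is $\GG$-invariant. As each $m_p$ has
mass $1$, it descends to a probability measure $m$ on $N$.

For $a\in C_c^2(M)$, Green's formula gives
$\tilde m(\Delta a\otimes g)=\int_M\Delta a(p)\,m_p(g)\,dp=0$. Now let $F$ be
any test function on $M\times V$. Take a finite partition of unity $(\chi_j)$
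on $V$ and points $v_j\in\operatorname{supp}\chi_j$. As the diameters of the
supports tend to $0$, the functions $\sum_j\Delta F(\cdot,v_j)\otimes\chi_j$
converge uniformly to $\Delta F$, with supports in a fixed compact set. They
all have integral $0$, so $\tilde m(\Delta F)=0$.
\end{proof}

The measure $\mu$ was defined without reference to $V$ or $\rho$. Propositions
\ref{stat} and \ref{surj} therefore prove the Main Theorem. \qed

\begin{rem}
Lemma \ref{mean} serves only to make the bijection an evaluation at $z_0$. If
$\theta$ is any continuous probability density with compact support in $B$, the
same proof applies with $\la\theta_\gamma,h\ra$ in place of $h(\gamma p_0)$.
The bijection is then $m\mapsto\int_M\theta(p)\,m_p\,dp$.
\end{rem}

\begin{rem}
Only bounded harmonic functions were used, which matters when $S$ has cusps.
Let $\GG$ be the level $2$ congruence subgroup of $PSL_2(\mathbb Z)$, acting on
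the upper half-plane. On the orbit of $i$, the positive harmonic function
$\operatorname{Im}z$ is nonconstant and has a maximum at $i$. So its
restriction is not $\mu$-harmonic for any $\mu$ of full support. Thus the
version of Theorem \ref{discr} for all positive harmonic functions, quoted in
\cite{Al}, needs a further hypothesis; compare \cite[Theorems A and C]{BP}.
\end{rem}

\section{Unique ergodicity of harmonic measures}\label{unique}

This section is not needed for the Main Theorem. We show that the measure
\eqref{defmu} has the integrability property which \cite{Al} takes from
\cite{BL}.

In bounded geometry and dimension $\ell$, one has
$k_t(p,q)\leq Ct^{-\ell/2}e^{-\dist(p,q)^2/Ct}$ for $t\leq1$ \cite{CLY}, and
balls of radius $s$ have volume at most $Cs^\ell e^{Cs}$. So
$\int k_t(p,q)\dist(p,q)\,dq$ is bounded uniformly in $p$ and $t\leq1$. By the
semigroup property it is $O(1+t)$ for all $t$, and therefore
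$$D=\sup_{p\in M}\int_MR(p,q)\dist(p,q)\,dq<\infty .$$

\begin{lemma}\label{moment}
We have $\sum_\gamma\mu(\gamma)\dist(p_0,\gamma p_0)<\infty$.
\end{lemma}

\begin{proof}
Let $\varrho=\dist(p_0,\cdot)$, so that $R\varrho\leq\varrho+D$. Apply
\eqref{split} to $Q^n\theta$ and pair with $\varrho$. By the symmetry of $R$
and $Q$,
$$\la Q^{n+1}\theta,\varrho\ra
+c\sum_{\gamma\in\GG}\la\theta,Q^n\theta_\gamma\ra\la\theta_\gamma,\varrho\ra
\leq\la Q^n\theta,\varrho\ra+D\,\la\theta,Q^n1\ra .$$
All these terms are finite, by induction on $n$. By \eqref{mass},
$$c\sum_{n\geq0}\la\theta,Q^n1\ra=\sum_{n\geq0}\int_S(Q^n1-Q^{n+1}1)\leq1 ,$$
which is a form of Kac's formula for return times. Summing over $n$ therefore
gives
$\sum_\gamma\mu(\gamma)\la\theta_\gamma,\varrho\ra\leq\la\theta,\varrho\ra+D/c$.
Finally,
$\dist(p_0,\gamma p_0)\leq\la\theta_\gamma,\varrho\ra+\la\theta,\varrho\ra$ by
the triangle inequality.
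\end{proof}

\begin{proof}[Proof of the Corollary]
When $S$ is compact, $\GG$ is finitely generated and the word length of
$\gamma$ is $O(1+\dist(p_0,\gamma p_0))$. By submultiplicativity of the norm,
the same bound holds for $\log\|\rho(\gamma)\|$, which is thus $\mu$-integrable
by Lemma \ref{moment}. Theorem \ref{gura} gives exactly one stationary measure,
and the Main Theorem gives exactly one harmonic measure.
\end{proof}

\end{document}
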